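\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\quad $\square$}
\newcommand{\step}[1]{\bigskip\noindent{\it #1}\smallskip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{A Recognition Theorem for graded Lie algebras\\
of characteristic two\\ with simply laced null component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-dimensional transitive irreducible graded Lie algebras
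$L=\bigoplus L_i$ of arbitrary depth over an algebraically closed field of
characteristic two, with $L_0$ reductive of simply laced type and $L_{-1}$
restricted. We determine which modules can occur as $L_{-1}$. Except for
five modules of dimension at most ten, we show that the subalgebra generated
by the local part is, modulo its Weisfeiler radical, classical, of Cartan
type, degenerate, or one of three kinds of algebras with reversed grading.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A simple modular Lie algebra is usually identified through the graded Lie
algebra $L=\bigoplus_{i\in\mathbb Z}L_i$ attached to one of its maximal
subalgebras. This graded algebra is {\it transitive and irreducible}, which
means the following:

\begin{enumerate}
\item[(1)] the $L_0$-module $L_{-1}$ is irreducible;
\item[(2)] no nonzero element of $L_i$, $i\geq0$, commutes with $L_{-1}$;
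\item[(3)] $L_{-1}$ generates $\bigoplus_{i<0}L_i$.
\end{enumerate}

The Recognition Theorem describes such algebras when $L_0$ is classical
reductive. It is due to V. Kac [11] in characteristic $p>5$, and to
G. Benkart, T. Gregory and A. Premet [1] for $p>3$. For $p=3$, the algebras
of depth one were found in [2] and [12], and those with nonrestricted
$L_{-1}$ were studied in [7]. One ingredient of [7] is the theorem of
T. Gregory and M. Kuznetsov [6] on degenerate subalgebras. Here $L$ is called
{\it degenerate} if $[[L_{-1},L_1],L_1]=0$; such algebras were described by
B. Weisfeiler [15]. The paper [6] leaves even characteristic aside.

For $p=2$ the classification of simple Lie algebras is open (see [14]). The
finite-dimensional contragredient algebras are known ([16], [3]), and many
graded algebras have been constructed as prolongations ([4], [5]). However,
we know of no Recognition Theorem in this characteristic, even for depth one.
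We prove one here for simply laced null components, that is, for those whose
root system has only components of types $A$, $D$, $E$. The precise
hypothesis is stated in Section 1.

Let $L^\flat$ be the subalgebra generated by the local part
$L_{-1}+L_0+L_1$, taken modulo its Weisfeiler radical (its largest ideal
contained in the negative part). In [1] it is assumed that no nonzero element
of negative degree commutes with $L_1$. Under that assumption, $L$ and
$L^\flat$ agree in all degrees $i\leq1$. Modules are listed below up to
diagram automorphisms.

\begin{Thm}
Let $L$ be a finite-dimensional transitive irreducible graded Lie algebra
over an algebraically closed field $\F$ of characteristic two. Assume that
$L_1\neq0$, that $L_0$ is simply laced reductive, and that $L_{-1}$ is
restricted. Assume also that $L_{-1}$ is none of the modules
\begin{equation}\label{five}
\F^2,\qquad \F^3,\qquad \F^2\otimes\F^3,\qquad \mathfrak{sl}(3),\qquad
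\textstyle\bigwedge^2\F^5
\end{equation}
for the root systems $A_1$, $A_2$, $A_1+A_2$, $A_2$, $A_4$, respectively.
Then one of the following holds.

{\rm (i)} In nonzero degrees, $L^\flat$ coincides with a contragredient Lie
algebra of type $A$, $B$, $D$ or $E$, graded by one simple root or by the two
roots at the fork of $D_n$. When $L_{-1}=\bigwedge^2\F^n$, the component
$L_1$ is allowed to be a space of symmetric matrices containing the
alternating ones.

{\rm (ii)} $L_{-1}$ is the natural module $\F^n$ of type $A_{n-1}$, and
$L^\flat$ has depth one. Thus $L^\flat$ is a transitive subalgebra of a Witt
algebra.

{\rm (iii)} $L_{-1}$ is the vector module of type $D_n$, $n\geq2$, and the
negative part of $L^\flat$ is $L_{-1}$ or the Heisenberg algebra on $L_{-1}$.
Thus $L^\flat$ is a transitive subalgebra of a (conformally) Hamiltonian or a
contact algebra.

{\rm (iv)} $L_1$ is irreducible, and the root system and the highest weights
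of $L_1^*$ and $L_{-1}$ form one of the triples
\begin{equation}\label{three}
\begin{array}{lll}
A_{n-1}\ (n\geq4),&\ep_1,&\ep_1+\ep_2-\ep_n;\\
D_n\ (n\geq4),&\ep_1,&\ep_1+\ep_2+\ep_3;\\
A_4,&\ep_1+\ep_2,\quad&\ep_1+\ep_2+\ep_3-\ep_5.
\end{array}
\end{equation}
With its grading reversed, $L^\flat$ has depth one in the first two cases. In
the third case its local part comes from the characteristic two analogue of
$E(5,10)$.

{\rm (v)} $L$ is degenerate.
\end{Thm}

The next two statements require no exceptions.

\begin{Cor}
Let $L$ be as in the theorem, with the modules \eqref{five} allowed. Then
$L_{-1}$ is one of the following:

{\rm (a)} the first component of a Lie algebra of type $A$, $D$ or $E$ graded
by one simple root;

{\rm (b)} a module whose highest weight is in the last column of
\eqref{three};

{\rm (c)} a module whose highest weight restricts to the highest root on some
component of the root system.
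\end{Cor}

\begin{Cor}
Let $L$ be as in Corollary 0.2 and non-degenerate. If $[[L_{-1},U],U]=0$ for
a nonzero $L_0$-submodule $U\subset L_1$, then $L_{-1}$ is the adjoint module
of $\mathfrak{sl}(3)$ and $\dim U=1$. This case occurs.
\end{Cor}

Thus the theorem of [6] holds in characteristic two for these algebras, and
its hypothesis $\dim U>1$ cannot be dropped.

Some exceptions in Theorem 0.1 are unavoidable. The module
$\F^2\otimes\F^3$ carries a family of Weisfeiler--Kac algebras,
$\bigwedge^2\F^5$ carries the analogue of $E(5,10)$ (see [5]), and
$\mathfrak{sl}(3)$ carries the example in Corollary 0.3. We do not classify
the algebras over the five modules \eqref{five}. Nor do we treat nonrestricted
modules, null components of types $B$, $C$, $F_4$, or elements of positive
degree outside the subalgebra generated by $L_1$.

Our method goes back to Kac ([10], [11]): a local part is excluded by
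finding an infinite-dimensional contragredient algebra in the algebra that it
generates. We build these algebras from several Weyl conjugates of one pair
of extreme vectors, so that the depth plays no role. Section 1 sets up this
technique, and Section 2 contains the proofs.

\section{Preliminaries}

Let $\Phi$ be a simply laced root system, possibly reducible or empty, with
simple roots $\alpha_i$, root lattice $Q$ and Weyl group $W$. Roots have
$(\alpha,\alpha)=2$. For a weight $\lambda$ we put
$\lambda_i=(\lambda,\alpha_i)$, and we call $\lambda$ {\it restricted} if
every $\lambda_i$ is $0$ or $1$. Let $G_0$ be the simply connected group of
type $\Phi$, and let $V_\lambda$ be its simple module of highest weight
$\lambda$.

Fix a restricted weight $\Lambda$ that is nonzero on each component of
$\Phi$. Put $V=V_\Lambda$, and let $f$ be a highest weight vector. The
weights of $V$ define a faithful action on $V$ of the torus $T$ with
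character group $X=\mathbb Z\Lambda\oplus Q$. Inner products and norms of
elements of $X$ refer to their images in the weight lattice. Set $G=TG_0$ and
$$\g=\tor\oplus\bigoplus_{\alpha\in\Phi}\F e_\alpha\subset\mathfrak{gl}(V),
\qquad \tor=\operatorname{Lie}T,\qquad h_\alpha=[e_\alpha,e_{-\alpha}],$$
where the $e_\alpha$ are Chevalley root vectors.

We say that $L_0$ is {\it simply laced reductive} and $L_{-1}$ is
{\it restricted} if $L_{-1}=V$ and $L_0$ is a subalgebra of $\g$ containing
all $e_\alpha$. This holds, in particular, when $L_0$ is the Lie algebra of a
connected reductive group of simply laced type and $L_{-1}$ is a restricted
$L_0$-module.

Let $\uu$ be the restricted enveloping algebra of $\operatorname{Lie}G_0$. We
use the theorems of Curtis and Steinberg ([9], II.3). The $V_\lambda$ with
$\lambda$ restricted are the simple $\uu$-modules, and they are pairwise
non-isomorphic over $\uu$. Over $\uu$, any simple $G$-module is a multiple of
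one of them.

Put $\HH=\Hom(V,\g)$. By a {\it submodule} of $\HH$ we mean a
$\uu$-submodule, and we call it {\it homogeneous} if it is $T$-stable. A
vector of weight $-\mu$ is said to have {\it coweight} $\mu$. We write
$\supp N$ for the set of coweights of the components of elements of $N$. A
weight vector $y$ is {\it singular} if $e_{-\alpha}y=0$ for all $\alpha>0$.
Since the negative root vectors generate $V$ from $f$, a singular vector $y$
is determined by $y(f)$.

Each $y\in\HH$ defines an operator $D_y$ on the free Lie algebra
$\bigoplus_j{\mathcal F}_j$ on $V$, by $D_yv=y(v)$ and the Leibniz rule. A
submodule $N$ is {\it of finite type} if, for some $j$,
\begin{equation}\label{fin}
D_{y_1}\cdots D_{y_{j-1}}{\mathcal F}_j=0\quad\hbox{for all }
y_1,\ldots,y_{j-1}\in N.
\end{equation}
For homogeneous $N$, this says that the minimal graded Lie algebra $\LL(N)$
with local part $V+\g+N$ (see [10]) has finite depth. If $L$ is as in Theorem
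0.1, then $L_1\subset\HH$ is of finite type, and $L^\flat$ is the minimal
algebra with the local part of $L$. Two lemmas let us work with weight vectors
even though $L_1$ need not be homogeneous.

\begin{Lem}
Let $N$ be of finite type and let $\mu\in\supp N$ have maximal norm. There is
a homogeneous submodule $N_0$ of finite type, with the same composition
factors as $N$, such that $\mu\in\supp N_0\subset\supp N$.
\end{Lem}

{\bf Proof.} The point $\mu$ is a vertex of the convex hull of $\supp N$.
Choose a one-parameter subgroup of $T$ that separates the points of $\supp N$
and is extremal at $\mu$. Let $N_0$ be the corresponding limit of $N$ in the
Grassmannian. Being a submodule and satisfying \eqref{fin} are closed
$T$-invariant conditions. Composition factors are constant in a connected
family. \qed

\begin{Lem}
Let $M\subset\HH$ be a $G$-submodule. Let $\mathcal S$ be the set of
restricted composition factors of $M$ that do not occur, over $\uu$, in any
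nonrestricted one. Let $N\subset M$ be a submodule, and let $N^T$ be the span
of the weight vectors in $N$. Then $N/N^T$ has no composition factor in
$\mathcal S$.
\end{Lem}

{\bf Proof.} Fix a weight $\nu$. By the density theorem, some element of
weight zero in $\uu$ acts on each member of $\mathcal S$ as the projection
onto weight $\nu$, and on the other factors as zero. A high power $\pi_\nu$
of this element maps $M$ into $M_\nu$. Hence $\sum\pi_\nu$ maps $N$ into
$N^T$ and acts as the identity on the members of $\mathcal S$. \qed

\medskip

Denote by $\g(A)$ the contragredient Lie algebra with matrix $A=(a_{ij})$. We
rely on the classification of B. Weisfeiler and V. Kac [16]; all the matrices
are listed in [3].

\begin{Thm}
Let $A$ be indecomposable, with $a_{ij}=0$ if and only if $a_{ji}=0$. Suppose
that $\dim\g(A)<\infty$. Up to reordering and scaling of rows, $A$ is one of
the following:

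{\rm (1)} a Cartan matrix of type $A$, $D$ or $E$, reduced modulo two;

{\rm (2)} a matrix of type $A$ whose last diagonal entry is replaced by $1$
(type $B$);

{\rm (3)} a symmetric matrix with zero diagonal whose labelled graph, for
some $a\neq0,1$, is a path with edge labels $(a,1)$, $(a,1,1)$ or
$(a,a+1,1)$, or a triangle with labels $(a,1,a+1)$, possibly with one pendant
edge.
\end{Thm}

In particular, $\g(A)$ is infinite dimensional for the following
{\it forbidden} matrices:

\begin{enumerate}
\item[(F1)] a $2\times2$ matrix whose entries are all equal and nonzero;
\item[(F2)] a $3\times3$ matrix whose off-diagonal entries are all $1$;
\item[(F3)] a matrix with symmetric zero pattern whose graph contains a
$4$-cycle.
\end{enumerate}

Let $N$ be homogeneous and of finite type. A {\it node} is a pair $(x,z)$ of
vectors in $\LL(N)$ of opposite weights $\nu,-\nu$. We call $h=[z,x]\in\tor$
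its {\it coroot}. Nodes $(x_i,z_i)$ are {\it compatible} if $[z_i,x_j]=0$ for
$i\neq j$, and their matrix is $(\nu_j(h_i))$. The {\it root node} of
$\gamma\in\Phi$ is $(e_{-\gamma},e_\gamma)$. Two nodes of the same degree are
compatible if the difference $\delta$ of their weights has
$(\delta,\delta)>2$, because then $\g$ has no weight $\delta$.

\begin{Lem}
Let $A$ be the matrix of a finite family of compatible nodes, each of which
has $x$ of negative degree or is the root node of a positive root. Then
$\dim\g(A)<\infty$. The conclusion persists if the brackets $[z_i,x_j]$,
$i\neq j$, are elements of $\tor$ killed by all the $\nu_k$.
\end{Lem}

{\bf Proof.} The $z_i$ act on Lie monomials in the $x_j$ by the same formulas
as in $\g(A)$. So a monomial that is nonzero in $\g(A)$ is nonzero in
$\LL(N)$. The weights $\nu_j$ lie in an open half-space, and the nonpositive
part of $\LL(N)$ is finite dimensional. Hence nonzero monomials have bounded
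length. \qed

\begin{Lem}
Let $(x_1,z_1)$ and $(x_2,z_2)$ be compatible nodes with $\nu_2(h_1)=1$ and
$\nu_1(h_2)=0$.

{\rm (a)} The pair $([x_1,x_2],[z_1,z_2])$ is a node with coroot $h_2$,
compatible with $(x_2,z_2)$. If the first node is a root node and the second
has nonzero degree, then $\nu_2(h_2)=0$.

{\rm (b)} If $\nu_1(h_1)=1$, then $([x_1,[x_1,x_2]],[z_1,[z_1,z_2]])$ is a
node with coroot $h_2$.
\end{Lem}

{\bf Proof.} Put $x'=[x_1,x_2]$ and $z'=[z_1,z_2]$. Then $[z_1,x']=x_2$ and
$[z_2,x']=0$, and symmetrically, so $[z',x']=h_2$. The nodes $(x_2,z_2)$ and
$(x',z')$ have a matrix whose entries all equal $\nu_2(h_2)$. Now (F1) gives
(a). In (b), $x''=[x_1,x']$ satisfies $[z_1,x'']=x'$ and $[z',x'']=0$, whence
$[[z_1,z'],x'']=h_2$. \qed

\medskip

We call the node in (a) a {\it twin} of $(x_2,z_2)$.

Finally, we record a fact about weights. In types $D$ and $E$, the roots
orthogonal to a root $\alpha$ span a hyperplane, and $\alpha/2$ is not a
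weight. Consequently:

\begin{enumerate}
\item[(R)] If $(\lambda,\alpha)=1$ and $\lambda$ is orthogonal to all roots
orthogonal to $\alpha$, then $\lambda$ vanishes on the components not
containing $\alpha$. Moreover, $\alpha=\ep_i-\ep_j$ lies in a component of
type $A$, and the coordinates of $\lambda$ other than the $i$th and the $j$th
are all equal.
\end{enumerate}

\section{The proof of the Theorem}

We have to describe the nonzero submodules $N\subset\HH$ of finite type.
Steps (a)--(e) determine $V$, and steps (f)--(j) determine $N$. We may
replace $N$ by a $W$-conjugate at any time.

\step{(a) Extreme vectors.}

Let $N$ be homogeneous, and let $0\neq y\in N$ have a coweight $\mu$ of
maximal norm. Then $e_{-\gamma}y=0$ whenever $(\mu,\gamma)\geq0$. So $y$ is
singular for every ordering of $\Phi$ in which $\mu$ is dominant. Take $\mu$
dominant. As $y(f)\neq0$, we have
$$\mu=\Lambda+\alpha,\qquad \alpha\in\Phi\cup\{0\}.$$
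Here $|\mu|>|\Lambda|$ if $\alpha>0$, and $|\mu|<|\Lambda|$ if $\alpha<0$.

Suppose that $\mu_i=2$ for some $i$. Then $e_{\alpha_i}y$ is singular. It is
nonzero, since its value at $f$ is a nonzero multiple of
$[e_{\alpha_i},e_{-\alpha}]$. It generates a submodule that does not contain
$y$. The only other way for $\mu$ to be nonrestricted is that
$\alpha=\alpha_i$ and $\Lambda_i=1$.

\step{(b) Suppose that a homogeneous $N$ of finite type contains a singular
vector $y\neq0$ of coweight $\Lambda$. Then $V$ is as in Corollary 0.2(a).
Unless $V$ is $\F^2\otimes\F^2$ or $\F^2\otimes\F^3$, the element $h=y(f)$
lies on one of finitely many lines, corresponding to the gradings in Theorem
0.1(i). If $\Lambda(h)\neq0$, then $V$ is a natural module of type $A$ and the
grading is that of type $B$.}

Put $c=\Lambda(h)$ and $J=\{i\mid\alpha_i(h)\neq0\}$. The node $(f,y)$ is
compatible with all positive root nodes. If $\Lambda_i=0$, then
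$e_{-\alpha_i}$ kills $f$ and $y$, so $i\notin J$.

We claim that, on a component meeting $J$, every $i$ with $\Lambda_i=1$
belongs to $J$. If not, choose such an $i\notin J$ and a $j\in J$ at minimal
distance. Let $\alpha=\alpha_j$, and let $\gamma$ be the sum of the other
simple roots on the path from $j$ to $i$. Then $(\alpha,\gamma)=-1$,
$(\Lambda,\alpha)=(\Lambda,\gamma)=1$ and $\gamma(h)=0$. We may assume that
$\alpha(h)=1$, and Lemma 1.5 gives $c=0$. Put
$$f_1=f,\quad f_2=e_{-\gamma}f,\quad y_1=y,\quad y_2=e_\gamma y,\quad
\beta_1=\alpha+\gamma,\quad\beta_2=\alpha.$$
Then $y_s(f_t)=\delta_{st}h$ and $e_{\beta_t}f_s=e_{-\beta_t}y_s=0$. The
vectors $v_s=e_{-\beta_s}f_s$ have weight $\nu=\Lambda-\alpha-\gamma$, and
$y_s(v_t)=\delta_{st}e_{-\beta_s}$. For $z_s=e_{\beta_s}y_s$ we obtain
$$z_s(v_s)=h_{\beta_s},\qquad z_s(v_t)=h\quad(s\neq t).$$
Since $\nu(h_{\beta_s})=0$ and $\nu(h)=1$, the nodes $(v_1,z_2)$ and
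$(v_2,z_1)$ give (F1). This proves the claim.

Write $V=V'\otimes V''$, where $V''$ belongs to the components that do not
meet $J$, and let $m=\dim V''$. These components centralize $h$. So the
bracket pairs $V''$ invariantly with the module that they generate from $y$,
with values in $\F h$. Dual weight vectors give $m$ compatible nodes with
coroot $h$. Adjoin the simple root nodes of the components meeting $J$. By the
claim, Theorem 1.3 applies to the resulting matrix.

Let $m=1$. All rows except one have entries $0,1$ and zero diagonal entry.
Hence the matrix has type $A$, $D$ or $E$, or it has type $B$ with $(f,y)$ as
the last node, or it is one of the paths $(a,1)$, $(a,1,1)$. The last two give
$V=\F^2\otimes\F^2$ and $V=\F^2\otimes\F^3$.

Let $m>1$. Then $c=0$ by (F1). So $J\neq\emptyset$, and $|J|=1$ by (F3). The
diagram has $m$ leaves at one vertex. Hence either $m=2$ and we have the fork
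of $D_{n+1}$ with $V'=\F^n$, or $m=3$ and we have $D_4$ with $V'=\F^2$.

In all cases $h$ is determined by $c$ and the $\alpha_i(h)$. This proves (b).

\step{(c) In the situation of (a), let $N$ be of finite type and let
$\mu\neq\Lambda$ be restricted. Write the two weights $\Lambda,\mu$ as
$\lambda$ and $\lambda+\alpha$, now with $\alpha>0$. Then either $\lambda$
vanishes on the component of $\alpha$ and $\alpha$ is its highest root, or
$(\Phi,\lambda,\lambda+\alpha)$ is one of the triples \eqref{three}.}

The submodule generated by $y$ maps onto $V_\mu^*$, so every $w\mu$, $w\in W$,
is a coweight of $N$. Apply (a) to each of them. If $\lambda=\Lambda$, we get
$x\in V$ of weight $w\lambda$ and $z\in N$ of coweight $w(\lambda+\alpha)$ with
$[z,x]=e_{-w\alpha}$. Both are killed by the root vectors that would increase
the norm of their weight. If $\lambda=\mu$, the same holds with $V$ and $N$
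interchanged and all weights negated, which does not affect what follows.

As $(\lambda,\alpha)\geq0$, the pair $(x,e_{w\alpha}z)$ is a node with coroot
$h_{w\alpha}$. We denote it by $\langle w\lambda,w\alpha\rangle$. Put
$k=(\lambda,\alpha)$. The root $\alpha$ is not simple, since both weights are
restricted.

{\it Let $k$ be odd.} If $k\geq3$, the nodes $\langle\lambda,\alpha\rangle$
and $\langle s_\alpha\lambda,-\alpha\rangle$ give (F1). If $k=1$ and there is
a root $\rho\perp\alpha$ with $(\lambda,\rho)\neq0$, replace the second node
by $\langle s_\rho s_\alpha\lambda,-\alpha\rangle$. Otherwise (R) applies, with
$j>i+1$. Then $\lambda+\alpha$ has inner product $2$ with $\ep_i-\ep_{i+1}$ or
with $\ep_{j-1}-\ep_j$, a contradiction.

{\it Let $k\geq2$ be even.} The roots $\gamma$ with $(\alpha,\gamma)=-1$,
together with $\alpha$, generate the root lattice of their component. Since
$\lambda$ is restricted and nonzero there, $l=(\lambda,\gamma)$ is odd for
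some such $\gamma$. Let $r\in W$ be the rotation that permutes
$\alpha,\gamma,-\alpha-\gamma$ cyclically. Then
$|\lambda-r\lambda|^2=2(k^2+kl+l^2)>2$. So the three nodes
$\langle r^i\lambda,r^i\alpha\rangle$ are compatible, and they give (F2).

{\it Let $k=0$.} Let $\Psi$ be the component containing $\alpha$ of the system
of roots orthogonal to $\lambda$. It has rank at least two, and $\alpha$ is
its highest root. We have nodes $\langle w\lambda,w\beta\rangle$ for all
$w\in W$ and $\beta\in\Psi$. If $\Psi$ is a component of $\Phi$, we are done.
Assume that it is not.

Suppose that $\langle\nu,\beta\rangle$ is a node, $\gamma\perp\beta$ and
$(\nu,\gamma)=1$. This node is compatible with the root node of $\gamma$,
because $e_{-\gamma}e_\beta z=e_\beta e_{-\gamma}z=0$. So it has a twin of
weight $\nu-\gamma$. Consequently the following configuration is impossible:
\begin{equation}\label{square}
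\langle\nu,\beta\rangle,\ \langle\nu',\gamma\rangle\quad\hbox{with}\quad
\beta\perp\gamma,\quad(\nu,\gamma)=(\nu',\beta)=1,\quad|\nu-\nu'|^2>2.
\end{equation}
Indeed, the four differences between $\nu,\nu-\gamma$ and $\nu',\nu'-\beta$
have the same norm. The two nodes and their twins therefore give (F3).

Choose a chain of simple roots $\gamma,\delta,\beta$ with $\gamma\notin\Psi$
and $\delta,\beta\in\Psi$. It generates a subsystem $A_3$, and
$(\lambda,\gamma)=1$. We claim that
\begin{equation}\label{perp}
\hbox{$\lambda$ is orthogonal to every root $\rho$ orthogonal to this $A_3$.}
\end{equation}
Otherwise, let $\sigma\in W(A_3)$ be the permutation $(13)(24)$. Then
$\nu=\lambda$ and $\nu'=\sigma s_\rho\lambda$ give \eqref{square}.

By \eqref{perp}, $\Phi$ is irreducible. Moreover, our $A_3$ cannot be the
subsystem $D_3$ of some $D_5\subset\Phi$. For then $\lambda$ would have
half-integral coordinates on $D_5$, and it would not be orthogonal to the
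complementary $D_2$. This excludes type $E$, where all subsystems $A_3$ are
conjugate.

In types $A$ and $D$ we use coordinates. Then $\Psi$ corresponds to a block of
at least three equal coordinates of $\lambda$. The following pairs give
\eqref{square} with $\gamma=\ep_1-\ep_2$ and $\beta=\ep_3-\ep_4$. The zeros
come from the block of $\Psi$, and coordinates not shown are held fixed:
\begin{equation}\label{pairs}
\begin{array}{ll}
\nu=(1,0,0,0,-1),\quad&\nu'=(0,0,0,-1,1);\\
\nu=(2,1,0,0,0),&\nu'=(0,0,2,1,0).
\end{array}
\end{equation}

In type $A$, coordinates may be shifted by a constant and $\lambda$ may be
dualized. So \eqref{pairs} leaves only $\lambda=(1^s,0^b)$, with $\Psi$ on the
second block. If $s\geq2$, then \eqref{perp} forces $b=3$. Suppose that
$s\geq3$. On six of the coordinates, take the weights with supports
$$\{1,2,3\},\quad\{1,4,5\},\quad\{2,4,6\},\quad\{3,5,6\}.$$
Nodes with these weights are compatible. For each of them, the three choices
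of $\pm\beta$ in its zero block give the value $1$ on any prescribed two of the
other three weights, and $0$ on the remaining one. We can thus form a
$4$-cycle. Hence $s=1$ or $(s,b)=(2,3)$, as in \eqref{three}.

In type $D_n$ we may take the coordinates nonnegative, and for $n=4$ we may
take them integral by triality. Let $t$ be their value on the block of $\Psi$.
If $t=0$, then \eqref{pairs}, after a change of sign, leaves only
$\lambda=\ep_1$. If $t=1/2$, the chain can be chosen as $D_3\subset D_5$, which
was excluded. If $t\geq1$, the next coordinate is $t-1$. Then
$$\nu=(t,t,t,t-1),\quad\nu'=(t,t-1,-t,-t),\quad\beta=\ep_1-\ep_2,\quad
\gamma=\ep_3-\ep_4$$
give \eqref{square}. This proves (c).

\step{(d) In the situation of (a), let $N$ be of finite type,
$\alpha=\alpha_i$ and $\Lambda_i=1$. Then $V$ is $\F^2$ or the adjoint module
of $\mathfrak{sl}(3)$.}

Normalize $y$ so that $y(f)=e_{-\alpha}$. The node $(f,e_\alpha y)$ has coroot
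$h_\alpha$ and diagonal entry $1$. It is compatible with the simple root nodes
other than that of $\alpha$. By Lemma 1.5, every $j\neq i$ with $\Lambda_j=1$
is adjacent to $i$. Conversely, $\Lambda_j=1$ for all neighbours $j$ of $i$,
since $\mu$ is dominant. So $\Phi$ is irreducible. By Theorem 1.3, $i$ has at
most one neighbour.

Suppose that the rank exceeds two. Then $\alpha$ begins a chain $A_3$, on
which $\Lambda=(2,1,0,0)$ and $\mu=(3,0,0,0)$. The root node of
$\gamma=\ep_1-\ep_4$ is compatible with $(f,e_\alpha y)$. Also
$\gamma(h_\alpha)=1$ and $\Lambda(h_\gamma)=0$. Lemma 1.5(b) gives a node of
degree $-2$, with weight $2\Lambda-\gamma=(3,2,0,1)$ and coroot $h_\gamma$.

Permutations of the last three coordinates fix $\mu$, so the construction can
be repeated for the permuted orderings. We get nodes of weights $(3,2,0,1)$,
$(3,1,2,0)$, $(3,0,1,2)$, with the coroots of $\ep_1-\ep_4$, $\ep_1-\ep_2$,
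$\ep_1-\ep_3$. They are compatible and give (F2).

\step{(e) Let $N\neq0$ be of finite type. If $\supp N$ contains a weight of
norm at least $|\Lambda|$, then $V$ is as in Corollary 0.2(a) or
$V=\mathfrak{sl}(3)$. Otherwise $V$ is as in Corollary 0.2(b) or (c).}

By Lemma 1.1 we may assume that $N$ is homogeneous. In the first case, take
$N$ minimal among homogeneous submodules having such a coweight, and apply
(a). If $\mu_i=2$, then $\alpha-\alpha_i$ is zero or a positive root. So
$|\mu-\alpha_i|\geq|\Lambda|$, contrary to minimality. Hence one of (b), (c),
(d) applies. In (c) we have $\lambda=\Lambda$, which is nonzero on every
component, so $V$ is given by the middle column of \eqref{three}.

In the second case, take a minimal homogeneous submodule. Now $\alpha<0$ in
(a), and minimality shows that $\mu$ is restricted. So (c) applies with
$\lambda=\mu$. This proves (e) and Corollary 0.2.

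\step{(f) If $V$ is as in Corollary 0.2(b), then (iv) holds. If $V$ is as in
Corollary 0.2(c) and $V\neq\mathfrak{sl}(3)$, then (v) holds.}

In both cases, (e) shows that all weights in $\supp N$ have norm less than
$|\Lambda|$.

In the first case, the only dominant weight in $\Lambda+Q$ with this property
is the minuscule weight $\lambda$ in \eqref{three}. The homogeneous submodule
spanned by the components of elements of $N$ is therefore generated by its
vectors of coweight $\lambda$. These are singular, and their values at $f$ lie
in a single root space. So $N\cong V_\lambda^*$, and the local part is unique.

In the first two cases of \eqref{three}, the reversed algebra has depth one by
steps (j) and (i) below. In the third case, uniqueness identifies the local
part with the following one. In five variables, $N$ consists of the constant
$2$-forms and $V$ of the closed linear $2$-forms. Their bracket is the
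exterior product, read as a linear vector field. These are the components of
degrees $-1$ and $1$ in the analogue of $E(5,10)$.

In the second case, assume first that $N$ is homogeneous. Apply (c) to a
minimal homogeneous submodule. We get a component $\Phi_1$, of rank at least
two and with highest root $\theta_1$, and nodes
$\langle w(\Lambda-\theta_1),\beta_1\rangle$ for all $w\in W$ and
$\beta_1\in\Phi_1$. Let $\g_1$ be the ideal generated by the root vectors of
$\Phi_1$, let $\mathfrak c$ be its centralizer in $\g$, and write
$V=V_{\theta_1}\otimes V'$.

Suppose that $N\cap\Hom(V,\mathfrak c)\neq0$. Over $\g_1$, this module is a
multiple of $V_{\theta_1}^*$. So a minimal homogeneous submodule of it gives,
in the same way, a different component $\Phi_2$. Choose $\beta_s\in\Phi_s$
with $(\beta_s,\theta_s)=1$. Then the nodes
$$\langle\Lambda-\theta_1,\beta_1\rangle,\quad
\langle\Lambda-\theta_1-2\theta_2,\beta_1\rangle,\quad
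\langle\Lambda-\theta_2,\beta_2\rangle,\quad
\langle\Lambda-\theta_2-2\theta_1,\beta_2\rangle$$
give (F3).

Hence $N$ embeds in $\Hom(V_{\theta_1},\g/\mathfrak c)\otimes V'^*$. The root
vectors outside $\Phi_1$ act trivially on the first factor, so
$N\cong N_1\otimes V'^*$. By the bound on norms, the weights of $N_1$ on
$\Phi_1$ are elements of the root lattice shorter than $\theta_1$. They are
therefore zero.

Thus all $\g_1$-composition factors of $N$ are trivial. By Lemma 1.1, this
remains true when $N$ is not homogeneous. As $\g_1$ is perfect, it kills $N$.
So $y(V)=y(\g_1V)\subset\g_1$ for every $y\in N$, and $[[V,N],N]=0$.

\step{(g) From now on $V$ is as in Corollary 0.2(a). Suppose that $V$ is not
$\F^n$, $\bigwedge^2\F^n$, $\F^2\otimes\F^3$, or a vector module of type
$D_n$, $n\geq2$. Then (i) holds.}

The module $V$ is minuscule, so the coweights of $\HH$ are of three types.
Type I consists of the weights $\nu\in W\Lambda$. Types II and III consist of
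the sums $\nu+\beta$, $\beta\in\Phi$, with $(\nu,\beta)=0$ and
$(\nu,\beta)=1$, respectively. The norm increases with the type.

Suppose that $\supp N$ contains a weight of type III. By Lemma 1.1 and (a), we
get a node $(f,e_\alpha y)$ with coroot $h_\alpha$ and $(\Lambda,\alpha)=1$.
It is compatible with the root node of any $\gamma\perp\alpha$ with
$(\Lambda,\gamma)=1$. By Lemma 1.5 there is no such $\gamma$. So (R) shows
that $V=\F^n$.

Suppose next that type III is absent and type II is present. We get
$\mu=\Lambda+\alpha$ with $\alpha\perp\Lambda$. If $\mu$ is restricted, then
by (c) either $V$ is $\F^n$, or it is a vector module, or it is
$\bigwedge^2\F^5$. Otherwise $\alpha$ is simple, and all its neighbours
$\alpha_j$ have $\Lambda_j=1$. The corresponding tensor factor of $V$ is then
$\F^3$ or $\bigwedge^2\F^n$. The vector $e_\alpha y$ is singular, and its value
at $f$ is a nonzero multiple of $h_\alpha$. By (b), either $\Phi$ is
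irreducible or $V=\F^3\otimes\F^2$.

Under the hypothesis of (g), therefore, only type I occurs. Now the largest
submodule of $\HH$ with coweights of type I is a sum of copies of $V^*$. Hence
$N=H\otimes V^*$ is homogeneous, where $H\subset\tor$ is the space of values at
$f$ of its singular vectors. By (b), $H$ is a finite union of lines, so
$\dim H=1$. Let $A$ be the matrix found in (b). Then $\LL(N)$ and $\g(A)$ have
the same components in degrees $\pm1$. By minimality they agree in all nonzero
degrees. This last paragraph also applies to $V=\F^n$, $n\geq2$, whenever only
type I occurs.

\medskip

We prepare for the remaining steps. For $y\in\HH$ put
$$\alt y(v,v')=y(v)v'+y(v')v=[y,[v,v']].$$
Thus $L^\flat$ has depth one exactly when $\alt N=0$.

Let $M$ be the largest submodule of $\HH$ without coweights of type III. It is
$G$-stable. Let $y\in M$ have coweight $\Lambda$, and put $h=y(f)$. If
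$(\Lambda,\gamma)=1$, then $e_{-\gamma}y=0$, so
\begin{equation}\label{one}
y(e_{-\gamma}f)=\gamma(h)e_{-\gamma},\qquad
(e_\gamma y)(e_{-\gamma}f)=h+\gamma(h)h_\gamma=s_\gamma h.
\end{equation}
In particular, $h$ determines $y$. If $\beta\perp\Lambda$, then
\begin{equation}\label{two}
(e_{-\beta}y)(f)=\beta(h)e_{-\beta},\qquad
(e_\beta e_{-\beta}y)(f)=\beta(h)h_\beta.
\end{equation}
A vector of coweight $\Lambda+\beta$ in $M$ is determined by its value at $f$.
This follows from (a), applied to an ordering in which both $\Lambda$ and
$\Lambda+\beta$ are dominant. So $y$ is singular if and only if $\beta(h)=0$
for all roots $\beta\perp\Lambda$.

\step{(h) If $V=\bigwedge^2\F^n$ and $n\geq6$, then (i) holds.}

View $V$ as the space of alternating matrices. A symmetric matrix $s$ defines
an element $v\mapsto vs$ of $\HH$, where $\mathfrak{gl}(n)$ acts on $V$ in the
usual way. Let $P$ be the module of these elements, and let $U\subset P$
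correspond to the alternating matrices. Then $\alt P=0$, and $U$ is the unique
simple submodule of $P$. It suffices to show that $N\subset P$.

By the argument in (g), $N$ lies in the largest submodule $M_1$ whose coweights
are of type I or of the form $2\ep_i$. The spaces of coweight $2\ep_i$ in $M_1$
are one-dimensional and lie in $P$. The only nonrestricted composition factor
of $M_1$ is trivial over $\uu$. So if $N\not\subset P$, Lemma 1.2 gives
$y\in N^T\setminus P$ of coweight $\Lambda=\ep_1+\ep_2$.

Put $h=y(f)$. By \eqref{two}, $\alpha_i(h)=0$ for $i\geq3$. If $y$ were
singular, it would lie in $U$ by (b). So we may assume that $\alpha_1(h)=1$. By
\eqref{two} we may add a multiple of $h_{\alpha_1}$ to $h$ and arrange that
$\alpha_2(h)=0$. Lemma 1.5 then gives $\Lambda(h)=0$. Consequently $h$ takes
the value $1$ on all weights $\ep_k+\ep_l$ with $3\leq k<l$. By \eqref{one} we
obtain $W$-conjugate nodes of weights $\ep_1+\ep_2$, $\ep_3+\ep_4$,
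$\ep_5+\ep_6$. They give (F2).

\step{(i) If $V$ is the vector module of type $D_n$, $n\geq2$, then (iii)
holds.}

Let $v_k$, $k=\pm1,\ldots,\pm n$, be the standard basis, with weights $\ep_k$.
The character $\kappa=\ep_k+\ep_{-k}$ of $T$ does not depend on $k$. Let
$\omega$ be the alternating form with $\omega(v_k,v_{-k})=1$. By (g),
$N\subset M$. Put
$$P=\{y\in M\mid\alt y\in\omega\otimes V\}.$$

Let $y\in M$ have a coweight of type II, say $\ep_1+\ep_2+\ep_3$. Then $y(v_i)$
is $t_i$ times a root vector for $i=1,2,3$, and $y$ kills the other basis
vectors. The root vectors of weights $\ep_i-\ep_j$, $i,j\in\{1,2,3\}$, kill $y$.
Hence $t_1=t_2=t_3$ and $\alt y=0$.

So all composition factors of $M/P$ are isomorphic to $V^*$. Nonrestricted
factors of $M$ occur only for $n=3$, and they are trivial over $\uu$. If
$N\not\subset P$, Lemma 1.2 therefore gives $y\in N^T\setminus P$ of coweight
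$\ep_1$. Put $h=y(v_1)$ and $c=\ep_1(h)$. By \eqref{one}, the only values of
$\alt y$ on pairs of basis vectors that can be nonzero are, for $k\neq\pm1$,
$$\alt y(v_1,v_k)=cv_k,\qquad \alt y(v_k,v_{-k})=\kappa(h)v_{-1},$$
$$\alt y(v_1,v_{-1})=(\kappa(h)+c)v_{-1}.$$
Thus $c\neq0$, and by (b) the vector $y$ is not singular. So $\beta(h)\neq0$ for
some root $\beta\perp\ep_1$. By \eqref{two} we may add a multiple of $h_\beta$
to $h$. This preserves $c$, and it lets us make $\gamma(h)=0$ for some root
$\gamma=\ep_1-\ep_k$. Lemma 1.5 now gives $c=0$, a contradiction.

Hence $N\subset P$, and the bracket on $L^\flat_{-1}$ has the form
$[v,v']=\omega(v,v')z$, where $z$ may be zero. Given $v''$, choose $v,v'$
orthogonal to $v''$ with $\omega(v,v')=1$. The Jacobi identity gives
$[v'',z]=0$.

\step{(j) If $V=\F^n$, with $n=1$ or $n\geq4$, then (i) or (ii) holds.}

Assume that $\alt N\neq0$, so that $n\geq4$. Let $\xi_i$ be the basis dual to
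$v_i$. The $G$-module $\HH=V^*\otimes\mathfrak{gl}(n)$ has the restricted
composition factors $V^*$ and $V^*_{\ep_1+\ep_2-\ep_n}$. Its remaining factor
is a multiple of $V$ over $\uu$, and it does not occur in
$\alt\HH\subset\bigwedge^2V^*\otimes V$. By Lemma 1.2, $\alt N^T\neq0$.

We show that $N^T$ has no vector with coweight of type II. Such a vector has
the form
$$s\,\xi_i\otimes E_{kj}+t\,\xi_j\otimes E_{ki},\qquad i,j,k\hbox{ distinct}.$$
A root vector can replace any one of $i,j,k$ by an unused index. Since $n\geq4$,
the vectors with the same $s,t$ and arbitrary distinct $i,j,k$ all lie in
$N^T$.

If $s\neq t$, then $s^2\neq t^2$, so $N^T$ contains every
$\xi_i\otimes E_{kj}$. Applying $E_{jk}$ gives
$\xi_i\otimes(E_{jj}+E_{kk})$. The nodes
$(v_i,\xi_i\otimes(E_{jj}+E_{kk}))$, $\{i,j,k\}=\{1,2,3\}$, give (F2).

So $s=t$ for every vector of type II in $N^T$. Applying $E_{jk}$ now gives the
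elements
\begin{equation}\label{sym}
\xi_i\otimes(E_{jj}+E_{kk})+\xi_j\otimes E_{ji}+\xi_k\otimes E_{ki}
\end{equation}
of $N^T$, which are killed by $\alt$. The nonzero module $\alt N^T$ has only
coweights of type I. Hence it contains
$\sum_{j\neq i}(\xi_i\wedge\xi_j)\otimes v_j$ for every $i$. Lift this element
to $y_i\in N^T$ of coweight $\ep_i$. Then, for $j\neq i$,
$$y_i(v_j)=t_{ij}E_{ji},\qquad \ep_j(y_i(v_i))+t_{ij}=1.$$
By adding elements \eqref{sym} with $k=4$, we make $t_{ij}=0$ for all distinct
$i,j\leq3$. The nodes $(v_i,y_i)$, $i\leq3$, again give (F2).

Thus $N^T$ has no coweight of type II. By Lemma 1.2, $N$ has no composition
factor $V^*_{\ep_1+\ep_2-\ep_n}$. A vector of type III generates vectors of
type II, so Lemma 1.1 shows that $\supp N$ consists of weights of type I. The
last paragraph of the proof of (g) now gives (i), with type $B_n$.

Steps (e)--(j) cover every module outside \eqref{five}. Theorem 0.1 is proved.
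\qed

\step{(k) The proof of Corollary 0.3.}

The ideal $I=[V,U]$ of $L_0$ kills $U$, so it contains no nonzero scalar. It
therefore fails to commute with some root vector, and it meets the ideal $\g_1$
generated by the root vectors of some component. That component is not $A_1$,
since every nonzero ideal of $\mathfrak{sl}(2)$ contains the scalar $h_\alpha$.
So $\g_1$ is perfect and is simple modulo its centre [8], which consists of
scalars. Hence $\g_1\subset I$.

The elements of $U$ are thus $\g_1$-homomorphisms $V\to\g$, and $V$ is as in
Corollary 0.2(c). Since $L$ is non-degenerate, (f) gives $V=\mathfrak{sl}(3)$.
This module occurs once in $\g$, so $\dim U=1$.

For an example we regrade a non-alternating Hamiltonian algebra of Lin Lei
[13]. Let ${\mathcal O}$ be the commutative algebra on
$x_1,x_2,\eta_1,\eta_2,z$ with the squares of the generators equal to zero.
The formula
$$\{u,v\}=\sum_{i=1}^2(\partial_{x_i}u\,\partial_{\eta_i}v+
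\partial_{\eta_i}u\,\partial_{x_i}v)+\partial_zu\,\partial_zv$$
makes ${\mathcal O}/\F$ a Lie algebra. Put $\deg x_i=0$, $\deg z=-1$ and
$\deg\eta_i=-2$, and let $L_j$ consist of the functions of degree $j-2$. With
$R=\F[x_1,x_2]/(x_1^2,x_2^2)$, we have
$$L_0=R\eta_1+R\eta_2\cong\operatorname{Der}R\cong\mathfrak{sl}(3),\qquad
L_{-1}=zL_0,\qquad L_1=zR.$$
The subalgebra generated by these three components is finite dimensional,
transitive and irreducible. For $U=\F z$ we have $[L_{-1},U]=L_0$ and
$[L_0,U]=0$, whereas $[L_0,L_1]\neq0$. \qed

\begin{center} References \end{center}

\noindent [1] {\it Benkart G.M., Gregory T.B., Premet A.A.} The Recognition
Theorem for graded Lie algebras in prime characteristic, Mem. Amer. Math. Soc.,
2009, 197(920).

\smallskip\noindent [2] {\it Benkart G.M., Kostrikin A.I., Kuznetsov M.I.} The
simple graded Lie algebras of characteristic three with classical reductive
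component $L_0$, Comm. Algebra, 1996, 24, pp. 223--234.

\smallskip\noindent [3] {\it Bouarroudj S., Grozman P., Leites D.}
Classification of finite dimensional modular Lie superalgebras with
indecomposable Cartan matrix, SIGMA, 2009, 5, 060.

\smallskip\noindent [4] {\it Bouarroudj S., Grozman P., Lebedev A., Leites D.,
Shchepochkina I.} Simple prolongs of the non-positive parts of graded Lie
algebras with Cartan matrix in characteristic 2, arXiv:1307.1551.

\smallskip\noindent [5] {\it Bouarroudj S., Grozman P., Lebedev A., Leites D.,
Shchepochkina I.} Simple vectorial Lie algebras in characteristic 2 and their
superizations, SIGMA, 2020, 16, 089.

\smallskip\noindent [6] {\it Gregory T.B., Kuznetsov M.I.} Non-degenerate graded
Lie algebras with a degenerate transitive subalgebra, arXiv:0901.4525.

\smallskip\noindent [7] {\it Gregory T.B., Kuznetsov M.I.} On graded Lie
algebras of characteristic three with classical reductive null component,
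arXiv:1706.00534.

\smallskip\noindent [8] {\it Hogeweij G.M.D.} Almost-classical Lie algebras I,
II, Indag. Math., 1982, 44, pp. 441--460.

\smallskip\noindent [9] {\it Jantzen J.C.} Representations of Algebraic Groups,
2nd ed., Amer. Math. Soc., 2003.

\smallskip\noindent [10] {\it Kac V.G.} Simple irreducible graded Lie algebras of
finite growth, Izv. Akad. Nauk SSSR, Ser. Mat., 1968, 32, pp. 1323--1367.

\smallskip\noindent [11] {\it Kac V.G.} The classification of simple Lie algebras
over a field of nonzero characteristic, Izv. Akad. Nauk SSSR, Ser. Mat., 1970,
34, pp. 385--408.

\smallskip\noindent [12] {\it Kostrikin A.I., Ostrik V.V.} To the recognition
theorem for Lie algebras of characteristic 3, Mat. Sbornik, 1995, 186,
pp. 73--88.

\smallskip\noindent [13] {\it Lin Lei.} Non-alternating Hamiltonian algebra
$P(n,m)$ of characteristic two, Comm. Algebra, 1993, 21, pp. 399--411.

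\smallskip\noindent [14] {\it Premet A., Strade H.} Classification of finite
dimensional simple Lie algebras in prime characteristics, Contemp. Math., 2006,
413, pp. 185--214.

\smallskip\noindent [15] {\it Weisfeiler B.} On the structure of the minimal
ideal of some graded Lie algebras in characteristic $p>0$, J. Algebra, 1978, 53,
pp. 344--361.

\smallskip\noindent [16] {\it Weisfeiler B., Kac V.G.} Exponentials in Lie
algebras of characteristic $p$, Izv. Akad. Nauk SSSR, Ser. Mat., 1971, 35,
pp. 762--788.

\end{document}
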